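\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\pcal}{\mathcal{P}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}
\numberwithin{equation}{section}

\title[Toric geodesic rays as minima of product rays]
{Geodesic rays of toric test configurations as minima of product rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Song and Zelditch on the geodesic ray of a toric test configuration. The Bergman rays of Phong--Sturm converge to this ray in $C^1$, and the ray is $C^{1,1}$. Unless the configuration is a product, the ray is not $C^2$ and its K\"ahler forms degenerate on open sets.

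The proof writes the ray as the pointwise minimum of a compact family of smooth rays generated by the torus action. It uses no Bergman kernel expansion and no large deviations theorem, and it gives a rate of convergence.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article is concerned with the geodesic rays which Phong and Sturm \cite{PS1} attach to a test configuration of a polarized manifold $(M,L)$. These rays are defined as limits of Bergman rays. For toric test configurations, Song and Zelditch \cite{SZ1} computed the limit, showed that it is $C^{1,1}$ but not $C^2$, and showed that the convergence takes place in $C^1$. Our purpose is to prove their theorem in full by a short and elementary argument.

The regularity statement has since been generalized. For an arbitrary test configuration the ray is $C^{1,\gamma}$ for all $\gamma<1$ by Phong--Sturm \cite{PS2}, and locally $C^{1,1}$ by Chu--Tosatti--Weinkove \cite{CTW}. Both results rest on a priori estimates for degenerate Monge--Amp\`ere equations. Non-smooth toric examples were also given by Chen--Tang \cite{CT}. Less is known about $C^1$ convergence. Finski \cite{F} describes it as a folklore conjecture in general, and proves convergence of the time derivative at $t=0$. In the toric case we know of no proof other than the original one.

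The original proof passes through the Tian--Yau--Zelditch expansion, the asymptotics of the norms of monomials from \cite{SZ2}, the G\"artner--Ellis theorem and a uniform version of Varadhan's lemma. It then obtains regularity from a region-by-region study of a singular moment map and its behavior at the toric divisor. We replace these steps by the sub-mean value inequality, a minimum formula for the ray, and one integration by parts.

We now fix notation; details are in \S\ref{BACK}. Let $L\to M$ be an ample toric line bundle over a toric manifold of dimension $m$, with polytope $P$. Let $h_0$ be a torus invariant metric on $L$ with curvature $\omega_0>0$ and moment map $\mu_0:M\to P$. The monomial sections $s_\alpha$, $\alpha\in kP\cap\Z^m$, form an orthogonal basis of $H^0(M,L^k)$ for the $L^2$ product defined by $h_0^k$ and $dV=\omega_0^m/m!$. On the open orbit $M^o=(\C^*)^m$ we put $\rho_l=\log|z_l|^2$ and write $|s_\alpha|^2_{h_0^k}=e^{\langle\alpha,\rho\rangle-k\phi(\rho)}$. The symplectic potential is the Legendre transform $u_0=\lcal\phi$, and the rate function of \cite{SZ1} is
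\[
I^z(x)=u_0(x)+\phi(\rho)-\langle x,\rho\rangle,\qquad x\in P,\ z\in M^o .
\]
It extends by continuity in $z$ to all of $M$, with values in $[0,\infty]$.

A toric test configuration is given by a convex function
\[
f=\max\{\lambda_1,\dots,\lambda_p\},\qquad \lambda_j(x)=\langle\nu_j,x\rangle+v_j .
\]
After discarding redundant terms, the $\lambda_j$ are distinct and each $P_j=\{x\in P:f(x)=\lambda_j(x)\}$ has non-empty interior. We write $\ccal=\bigcup_{i\ne j}P_i\cap P_j$ for the corner set. We allow real coefficients, and any real weights $\eta_\alpha=\eta_{k,\alpha}$ such that
\begin{equation}\label{WEIGHTS}
\sup_{k,\alpha}\,|\eta_\alpha+kf(\alpha/k)|<\infty .
\end{equation}
This covers the normalizations of \cite{PS1,SZ1}; see \S\ref{TTC}. For $t\ge0$ put
\begin{align}
\psi_k(t,z)&=\frac1k\log\sum_{\alpha\in kP\cap\Z^m}e^{t\eta_\alpha}\pcal_k(\alpha,z),
\qquad \pcal_k(\alpha,z)=\frac{|s_\alpha(z)|^2_{h_0^k}}{\|s_\alpha\|^2},\label{PSIK}\\
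\psi(t,z)&=\sup_{x\in P}\,[-tf(x)-I^z(x)],\label{PSI}
\end{align}
and $\omega_t=\omega_0+\ddbar\psi(t,\cdot)$.

\begin{theo}\label{MAIN}
Let $T>0$.
\begin{enumerate}
\item $\psi_k\to\psi$ in $C^1([0,T]\times M)$. More precisely, for $k\ge2$,
\[
\|\psi_k-\psi\|_{C^0}\le C\,\frac{\log k}{k},\qquad
\|\psi_k-\psi\|_{C^1}\le C\Big(\frac{\log k}{k}\Big)^{1/4}.
\]

\item $\psi\in C^{1,1}([0,T]\times M)$, and $\psi$ is a weak geodesic ray starting at $0$. That is, $\psi(0,\cdot)=0$, and as a function of $(t+\sqrt{-1}\tau,z)$ it is $\omega_0$-plurisubharmonic and solves $(\omega_0+\ddbar\psi)^{m+1}=0$.

\item The supremum \eqref{PSI} is attained at a single point $\mu_t(z)$. The map $\mu_t$ is the moment map of $\omega_t$, and $\partial_t\psi=-f(\mu_t)$. On $M^o$:
\begin{itemize}
\item $\psi=\lcal(u_0+tf)-\phi$.
\item For $x\in P^o$, we have $\mu_t(\rho)=x$ if and only if
\begin{equation}\label{FIBER}
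\rho\in\nabla u_0(x)+t\conv\{\nu_j:x\in P_j\},
\end{equation}
and then $\psi=\langle x,\rho\rangle-u_0(x)-tf(x)-\phi(\rho)$.
\item If $\nabla\phi(\rho-t\nu_j)\in P_j$, in particular if $\mu_t(\rho)\in P_j\setminus\ccal$, then $\psi=\phi(\rho-t\nu_j)-tv_j-\phi(\rho)$.
\end{itemize}
On the orbit $\mu_0^{-1}(F^o)$ over a face $F$, the same formulae hold with $F$, $\phi_F$, $u_F$, $\lambda_j|_F$ in place of $P$, $\phi$, $u_0$, $\lambda_j$ (see \S\ref{FACES}). At the fixed point over a vertex $b$, $\psi=-tf(b)$.

\item Suppose that $f$ is not affine on $P$, and let $t>0$. Then $\mu_t^{-1}(\ccal)$ has non-empty interior, and $\omega_t$ has a zero eigenvalue almost everywhere on this set, so that $\omega_t^m=0$ there. Both $\omega_t$ and $\partial_t^2\psi$ are discontinuous. In particular, $\psi$ is not $C^2$.
\end{enumerate}
\end{theo}

Apart from the rates and the more general weights, this is Theorem 1.4 of \cite{SZ1}; we refer throughout to the arXiv version of December 2007. We have corrected two misprints in that statement, namely the sign of $t\nu_j$ and the description \eqref{FIBER} of the fibers over the corner set. We have also made the hypothesis in (4) explicit.

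The proof compares $\psi$ with the rays of product configurations. We write $e^{\xi/2}z$ for the action $\rho\mapsto\rho+\xi$ of $\xi\in\R^m$ on $M$. For an affine function $\lambda(x)=\langle\nu,x\rangle+v$, define
\begin{equation}\label{PRODUCT}
\Psi_\lambda(t,z)=-\int_0^t\lambda\big(\mu_0(e^{-s\nu/2}z)\big)\,ds .
\end{equation}
This function is smooth in $(\lambda,t,z)$ on all of $M$.

\begin{prop}\label{MIN}
Let $\Lambda=\conv\{\lambda_1,\dots,\lambda_p\}$. Then $\psi=\min_{\lambda\in\Lambda}\Psi_\lambda$ on $[0,\infty)\times M$.
\end{prop}

As a minimum of a compact family of smooth functions, $\psi$ has Hessian bounded above. As a supremum of quasi-plurisubharmonic functions, it has Laplacian bounded below. Hence it is $C^{1,1}$, with no separate discussion of the corners of $f$ or of the divisor. The identity behind Proposition \ref{MIN} also gives the formulae in (3), and a Gaussian bound for the terms of \eqref{PSIK} which controls derivatives along the orbits. Derivatives normal to the divisor need one further estimate, Lemma \ref{NORMAL}.

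Several ingredients are borrowed. The comparison of $\pcal_k$ with $e^{-kI^z}$, the expression of $d\psi_k$ through concentrating measures on $P$, and the idea of shifting $\alpha$ by a unit vector near the divisor are due to Song and Zelditch \cite[\S6, \S8]{SZ1}, \cite{SZ2}. We prove the versions that we need. On the open orbit, Proposition \ref{MIN} is the classical duality between sums and infimal convolutions \cite[\S16]{R}, or the Hopf--Lax formula. Darvas and Rubinstein \cite{DR} use this duality for toric geodesic segments, following the Hamilton--Jacobi point of view of \cite{RZ}. The passage from an upper Hessian bound to $C^{1,1}$ regularity for plurisubharmonic functions goes back to Bedford--Taylor \cite{BT}, and Berman \cite{B} applied it to weak geodesic segments using flows of holomorphic vector fields.

In \S\ref{BACK} we recall the toric background and derive the basic properties of $I^z$, and in \S\ref{TTC} we match our normalization with that of Phong--Sturm. Uniform convergence is proved in \S\ref{CZERO}. Proposition \ref{MIN} and parts (2)--(4) of the theorem are proved in \S\ref{MOMENT}, and $C^1$ convergence in \S\ref{CONE}. Throughout, $k\ge2$ and $0\le t\le T$, and $C,c$ denote positive constants independent of $k,\alpha,t,z$.

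\section{Background on toric varieties}\label{BACK}

\subsection{Vertex charts and the symplectic potential}

The facts in this subsection are standard \cite{Fu,G,A}. Fix a vertex of $P$, and let $\Gamma$ be the union of the facets which do not contain it. After an integral affine change of variables, the vertex is $0$ and $P$ is cut out of the orthant $\{x_l\ge0\}$ by the inequalities of the facets in $\Gamma$. We keep the same letters for the transformed objects. The \emph{vertex chart} $\mu_0^{-1}(P\setminus\Gamma)$ is a copy of $\C^m$, in which
\[
|s_\alpha(z)|^2_{h_0^k}=|z^\alpha|^2e^{-k\phi(z)},\qquad
(\mu_0)_l=z_l\partial_{z_l}\phi,\qquad
(e^{\xi/2}z)_l=e^{\xi_l/2}z_l .
\]
Here $\phi$ is smooth, torus invariant and strictly plurisubharmonic on $\C^m$. On $M^o$ we also regard it as a function of $\rho$. Then $\mu_0=\nabla\phi$ is a diffeomorphism of $\R^m$ onto the interior $P^o$, with inverse $\nabla u_0$. By compactness, $M$ is covered by one bounded polydisc from each vertex chart.

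A smooth invariant function $g$ on $\C^m$ is even in $z_l$, so $\partial_{z_l}g$ vanishes on $\{z_l=0\}$. Hence
\begin{equation}\label{EVEN}
|z_l\partial_{z_l}g|\le C|z_l|^2\quad\text{on compact sets.}
\end{equation}

By the theorem of Guillemin and Abreu \cite{G,A}, the function $u_0-\sum_r\ell_r\log\ell_r$ is smooth on $P$, where $\ell_r\ge0$ are the primitive inequalities defining $P$. We use this only to know that $u_0$ is continuous on $P$, with modulus of continuity $O(\delta\log(1/\delta))$.

\subsection{The rate function}

In a vertex chart, with the convention $0\log0=0$,
\begin{equation}\label{RATE}
I^z(x)=u_0(x)+\phi(z)-\sum_lx_l\log|z_l|^2 .
\end{equation}
For fixed $x$ this is continuous in $z$, with values in $[0,\infty]$. It is therefore the extension of $I^z(x)$ from $M^o$, and does not depend on the chart. In the same chart, \eqref{PRODUCT} becomes
\begin{equation}\label{PRODCHART}
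\Psi_\lambda(t,z)=\phi(e^{-t\nu/2}z)-\phi(z)-tv .
\end{equation}

\begin{lem}\label{RATELEM}
Let $z\in M$ and $x\in P$.
\begin{enumerate}
\item[(a)] $I^z(\mu_0(z))=0$.
\item[(b)] If $\lambda=\langle\nu,\cdot\rangle+v$ and $w=e^{-t\nu/2}z$, then $-t\lambda(x)-I^z(x)=\Psi_\lambda(t,z)-I^w(x)$.
\item[(c)] $I^z(x)\ge c\,|x-\mu_0(z)|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
On $M^o$, (a) is the equality case of Legendre duality. Since $(\mu_0)_l=O(|z_l|^2)$ by \eqref{EVEN}, the function $z\mapsto I^z(\mu_0(z))$ is continuous in each chart, so (a) holds everywhere. Part (b) is immediate from \eqref{RATE} and \eqref{PRODCHART}.

Since $M$ is compact, $|\mu_0(e^{\xi/2}z)-\mu_0(z)|\le A|\xi|$ for some $A>0$. Apply (b) with $t=1$ and $v=0$. Using $I^w\ge0$ and \eqref{PRODUCT}, we get
\[
I^z(x)\ge\langle\nu,\mu_0(z)-x\rangle-\tfrac12A|\nu|^2 .
\]
The choice $\nu=(\mu_0(z)-x)/A$ gives (c).
\end{proof}

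\subsection{Faces}\label{FACES}

Suppose that $\mu_0(z)$ lies in the relative interior $F^o$ of a face $F$, possibly $F=P$. In the chart at a vertex of $F$ we have, after reordering, $F=P\cap\{x_l=0,\ l>n\}$ and $z=(z',0)$ with $z'\in(\C^*)^n$. Put $\phi_F(\rho')=\phi(z',0)$. By \eqref{RATE},
\begin{equation}\label{RATEF}
I^z(x)=u_0(x)+\phi_F(\rho')-\langle x,\rho'\rangle\quad\text{on }F,\qquad I^z=\infty\quad\text{off }F .
\end{equation}
Since $\min I^z=0$, the function $\phi_F$ is the Legendre transform of $u_0|_F$. By biduality, $u_0|_F$ is the symplectic potential $u_F=\lcal\phi_F$ of the toric submanifold $\mu_0^{-1}(F)$.

\section{Toric test configurations}\label{TTC}

Suppose that the $\lambda_j$ are rational, and let $R>\max_Pf$ be an integer. Donaldson \cite[\S4.2]{D} constructs a test configuration from the polytope $Q=\{(x,s):x\in P,\ 0\le s\le R-f(x)\}$. When $kQ$ is a lattice polytope, the sections of level $k$ on the central fiber have a basis indexed by the highest lattice point of $kQ$ over each $\alpha\in kP\cap\Z^m$. The weight of $s_\alpha$ is the height $\lfloor k(R-f(\alpha/k))\rfloor$ of that point.

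These weights satisfy \eqref{WEIGHTS} with $f-R$ in place of $f$, which turns \eqref{PSI} into the formula $\sup[t(R-f)-I^z]$ of \cite{SZ1}. The traceless weights of \cite{PS1} satisfy \eqref{WEIGHTS} with $f-\bar f$ in place of $f$, where $\bar f$ is the mean of $f$ on $P$. Indeed, the average of $f(\alpha/k)$ over the lattice points is $\bar f+O(1/k)$.

The Bergman potentials of \cite{PS1} differ from \eqref{PSIK} only by a rescaling of $t$ and by the constant $-m\log k/k$. Thus Theorem \ref{MAIN} applies to them, and identifies their limit, the Phong--Sturm ray, with $\psi$.

\section{Weights, rates and $C^0$ convergence}\label{CZERO}

\begin{lem}\label{WEIGHTLEM}
For all $z\in M$ and $\alpha\in kP\cap\Z^m$,
\[
c\,e^{-kI^z(\alpha/k)}\le\pcal_k(\alpha,z)\le Ck^{2m}e^{-kI^z(\alpha/k)} .
\]
\end{lem}

\begin{proof}
By \eqref{RATE}, $|s_\alpha(z)|^2_{h_0^k}=e^{ku_0(\alpha/k)}e^{-kI^z(\alpha/k)}$. The second factor has maximum $1$ on $M$, by Lemma \ref{RATELEM}(a). So it suffices to show that
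\[
c\,\|s\|^2\le\max_M|s|^2_{h_0^k}\le Ck^{2m}\|s\|^2,\qquad s\in H^0(M,L^k).
\]
The first inequality is trivial. The second is the sub-mean value inequality on a coordinate ball of radius $1/k$, on which the oscillation of $k\phi$ is bounded.
\end{proof}

\begin{lem}\label{ROUND}
If $I^z(x)<\infty$, there is $\alpha\in kP\cap\Z^m$ with $|\alpha/k-x|\le C/k$ and $I^z(\alpha/k)\le I^z(x)+C\log k/k$. The constant is independent of $x$.
\end{lem}

\begin{proof}
Let $\mu_0(z)\in F^o$. By \eqref{RATEF}, $x\in F$ and $\ell=I^z-u_0$ is affine on $F$. Write $x=\sum c_ib_i$ as a convex combination of the vertices of $F$, numbered so that $b_1$ minimizes $\ell$. Put $n_i=\lfloor kc_i\rfloor$ for $i\ge2$ and $n_1=k-\sum_{i\ge2}n_i$. Then $\alpha=\sum n_ib_i$ is a lattice point of $kF$, and
\[
\alpha-kx=\sum_{i\ge2}(kc_i-n_i)(b_1-b_i).
\]
Hence $|\alpha-kx|\le C$ and $\ell(\alpha/k)\le\ell(x)$. The modulus of continuity of $u_0$ does the rest.
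\end{proof}

\begin{prop}\label{UNIF}
$|\psi_k-\psi|\le C\log k/k$ on $[0,T]\times M$.
\end{prop}

\begin{proof}
The sum in \eqref{PSIK} has $O(k^m)$ terms. By \eqref{WEIGHTS} and Lemma \ref{WEIGHTLEM}, each is at most $Ck^{2m}e^{k\psi(t,z)}$. The supremum \eqref{PSI} is attained, by \eqref{RATEF}. Applying Lemma \ref{ROUND} to a maximizer, and using that $f$ is Lipschitz, we find a term which is at least $k^{-C}e^{k\psi(t,z)}$.
\end{proof}

\begin{rem}
The same proof shows that $\frac1k\log\sum_\alpha e^{kg(\alpha/k)}\pcal_k(\alpha,z)$ tends to $\sup_P(g-I^z)$ uniformly on $M$, for every continuous $g$ on $P$. This is the uniform Laplace principle of \cite[Theorem 1.3]{SZ1}.
\end{rem}

\section{The moment map $\mu_t$ and regularity of the ray}\label{MOMENT}

\subsection{Proof of Proposition \ref{MIN}}

Let $\lambda=\langle\nu,\cdot\rangle+v\in\Lambda$ and $w=e^{-t\nu/2}z$. By Lemma \ref{RATELEM}(b),
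\begin{equation}\label{KEY}
-tf(x)-I^z(x)=\Psi_\lambda(t,z)-t(f-\lambda)(x)-I^w(x).
\end{equation}
Since $\lambda\le f$ and $I^w\ge0$, this gives $\psi\le\Psi_\lambda$. Call $\lambda\in\Lambda$ \emph{active} at $(t,z)$ if $\lambda$ and $f$ agree at the point $\mu_0(w)$. The following lemma completes the proof.

\begin{lem}\label{ACTIVE}
At every $(t,z)$ some $\lambda\in\Lambda$ is active. For any active $\lambda$ we have $\psi(t,z)=\Psi_\lambda(t,z)$, and the supremum \eqref{PSI} is attained exactly at $\mu_t(z)=\mu_0(w)$. Moreover,
\begin{equation}\label{QUAD}
-tf(x)-I^z(x)\le\psi(t,z)-c\,|x-\mu_t(z)|^2,\qquad x\in P .
\end{equation}
\end{lem}

\begin{proof}
If $t=0$, take $\lambda_j$ with $\mu_0(z)\in P_j$. If $t>0$, let $\lambda$ minimize $\Psi_\lambda(t,z)$ over the compact convex set $\Lambda$. By \eqref{PRODCHART}, the derivative of $\Psi_\lambda(t,z)$ in the direction $\lambda_j-\lambda$ is $-t(\lambda_j-\lambda)(\mu_0(w))$. It is non-negative for every $j$, so $\lambda$ is active.

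If $\lambda$ is active, the last two terms of \eqref{KEY} vanish at $x=\mu_0(w)$. For general $x$ their sum is at most $-c|x-\mu_0(w)|^2$, by Lemma \ref{RATELEM}(c). This proves the remaining assertions.
\end{proof}

\subsection{$C^{1,1}$ regularity}

In a vertex chart put $\Phi=\psi+\phi$. We now have two expressions for it:
\begin{align}
\Phi(t,z)&=\min_{\lambda\in\Lambda}\big[\phi(e^{-t\nu/2}z)-tv\big],\label{PHIMIN}\\
\Phi(t,z)&=\sup_{x\in P}\Big[\sum_lx_l\log|z_l|^2-u_0(x)-tf(x)\Big].\label{PHISUP}
\end{align}
Let $D$ be a bounded polydisc. On the convex set $[0,T]\times\bar D$, the functions in \eqref{PHIMIN} are uniformly bounded in $C^2$. Hence $\Phi$ is continuous, and $\Phi-\frac A2(t^2+|z|^2)$ is concave for some $A>0$.

By \eqref{PHISUP}, $\Phi$ is a continuous supremum of functions which are plurisubharmonic in $(t+\sqrt{-1}\tau,z)$. So it is plurisubharmonic, and therefore subharmonic in the $2m+1$ real variables $(t,z)$.

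The real Hessian of a mollification of $\Phi$ thus has eigenvalues at most $A$, with non-negative sum. They all lie in $[-2mA,A]$. It follows that $d\Phi$ is Lipschitz on $(0,T)\times D$, and so extends to a Lipschitz map on the closure. Hence $\psi\in C^{1,1}([0,T]\times M)$.

\subsection{The explicit formulae and the geodesic equation}

If $t>0$ and $\lambda$ is active at $(t,z)$, then $\Psi_\lambda$ touches $\psi$ from above at $(t,z)$, so the two have the same differential there. By \eqref{PRODUCT} and \eqref{PRODCHART},
\begin{equation}\label{DPSI}
\partial_t\psi=-f(\mu_t),\qquad z_l\partial_{z_l}\Phi=(\mu_t)_l .
\end{equation}
These identities persist at $t=0$, since $|\mu_t-\mu_0|\le Ct$. The second says that $\mu_t$ is the moment map of $\omega_t$.

The elements of $\Lambda$ which agree with $f$ at a point $x$ are the convex combinations of the $\lambda_j$ with $x\in P_j$. By Lemma \ref{ACTIVE}, for every $x\in P$,
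\[
\mu_t^{-1}(x)=\big\{e^{t\nu/2}w:\ \mu_0(w)=x,\ \nu\in\conv\{\nu_j:x\in P_j\}\big\}.
\]
For $x\in F^o$, the set $\mu_0^{-1}(x)$ is the torus $\rho'=\nabla u_F(x)$. This gives \eqref{FIBER} and its analogue on each face. The first two formulae for $\psi$ in (3), on every orbit, and the value at a fixed point are obtained by substituting \eqref{RATEF} in \eqref{PSI}. The third formula is \eqref{PRODCHART} when $\lambda_j$ is active. This proves (3).

If $\lambda$ is active at $(t,\rho)$, it is active at $(t+s,\rho+s\nu)$, with the same $w$. By \eqref{DPSI}, the gradient of $\Phi$ in $(t,\rho)$ is constant along this line. So the Hessian in $(t,\rho)$ annihilates $(1,\nu)$ wherever it exists. Up to constant rescalings, this Hessian is the complex Hessian in $(t+\sqrt{-1}\tau,\log z)$. The Monge--Amp\`ere measure of a $C^{1,1}$ plurisubharmonic function is given by the pointwise determinant, so it vanishes. Finally $\psi(0,z)=-\min I^z=0$. This proves (2).

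\subsection{Degeneracy and the discontinuity of second derivatives}

We prove (4). Let $p\ge2$ and $t>0$. We work on $M^o$, where $\omega_t$ has matrix $\nabla^2_\rho\Phi$. Note that $\nu_i\ne\nu_j$ whenever $i\ne j$ and $P_i$ meets $P_j$. Thus for $x\in\ccal\cap P^o$ the fiber \eqref{FIBER} is a convex set with more than one point, on which $\nabla_\rho\Phi$ is constant. Hence $\nabla_\rho^2\Phi$ has a kernel at every point of $\mu_t^{-1}(\ccal)$ where it exists.

Next consider the sets
\[
E_j=\{\rho\in\R^m:\nabla\phi(\rho-t\nu_j)\in P_j\}=t\nu_j+\nabla u_0(P_j\cap P^o).
\]
Each is non-empty and is the closure of its interior. They are disjoint: at a point of $E_i\cap E_j$ we would have $\mu_t(\rho)=\nabla\phi(\rho-t\nu_i)=\nabla\phi(\rho-t\nu_j)\in P_i\cap P_j$, which forces $\nu_i=\nu_j$. Since $\R^m$ is connected, the open set $G=\R^m\setminus\bigcup E_j$ is non-empty, and each $\partial E_j$ is non-empty and lies in $\bar G$. By (3), $G\subset\mu_t^{-1}(\ccal)$.

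Thus $\det\nabla^2_\rho\Phi=0$ almost everywhere on $G$, whereas $\nabla_\rho^2\Phi=\nabla^2\phi(\rho-t\nu_j)>0$ in the interior of $E_j$. So $\omega_t$ is discontinuous at every point of the piecewise smooth hypersurface $\partial E_j$.

For the time derivative, choose $x\in P_i\cap P_j\cap P^o$ with $i\ne j$; any point of $\mu_t(G)$ will do. Put $\rho_0=\nabla u_0(x)$ and $q(\xi)=\langle\nabla^2\phi(\rho_0)\xi,\xi\rangle$. We may assume $q(\nu_i)\le q(\nu_j)$. Let $\lambda=\frac12(\lambda_i+\lambda_j)=\langle\nu,\cdot\rangle+v$. Then $q(\nu)<q(\nu_j)$ by strict convexity. At $\rho=\rho_0+t\nu_j\in E_j$ and for $s\ge0$, use the competitor $(t\lambda_j+s\lambda)/(t+s)$ in \eqref{PHIMIN}:
\begin{align*}
\Phi(t+s,\rho)&\le\phi(\rho_0-s\nu)-tv_j-sv\\
&=\Phi(t,\rho)+s\,\partial_t\Phi(t,\rho)+\tfrac12q(\nu)s^2+O(s^3).
\end{align*}
If $\partial_t^2\Phi$ had a continuous representative near $(t,\rho)$, its value there would therefore be at most $q(\nu)$. But $\partial_t^2\Phi$ tends to $q(\nu_j)$ as we approach $\rho$ from the interior of $E_j$, by the third formula in (3). This contradiction proves (4).

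\section{$C^1$ convergence}\label{CONE}

\subsection{Derivatives in time and along the orbits}

Let $\sigma_k=\sigma_k^{t,z}$ be the probability measure on $P$ which gives $\alpha/k$ the mass $e^{t\eta_\alpha-k\psi_k(t,z)}\pcal_k(\alpha,z)$. This is the tilted measure of \cite{SZ1}. Lemma \ref{WEIGHTLEM}, Proposition \ref{UNIF} and \eqref{QUAD} give
\begin{equation}\label{GAUSS}
\sigma_k(\{\alpha/k\})\le k^Ce^{-ck|\alpha/k-\mu_t(z)|^2}.
\end{equation}
Put $\epsilon_k=(\log k/k)^{1/2}$. For a large constant $B$, the points at distance at least $B\epsilon_k$ from $\mu_t(z)$ have total mass $O(1/k)$. Hence $\int|x-\mu_t(z)|\,d\sigma_k\le C\epsilon_k$. Differentiating \eqref{PSIK} in a vertex chart, we find
\begin{equation}\label{DPSIK}
\partial_t\psi_k=-\int f\,d\sigma_k+O(1/k),\qquad
z_l\partial_{z_l}(\psi_k+\phi)=\int x_l\,d\sigma_k .
\end{equation}
Comparison with \eqref{DPSI} yields
\begin{equation}\label{TANG}
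|\partial_t(\psi_k-\psi)|+|z_l\partial_{z_l}(\psi_k-\psi)|\le C\epsilon_k .
\end{equation}

\subsection{Derivatives normal to the divisor}

It remains to remove the factor $z_l$. This needs more than estimates up to powers of $k$: the function $k^{-1}\log(1+k^3|z|^2)$ is $O(\log k/k)$ on the unit disc, but its gradient is not bounded as $k\to\infty$. The extra input is a comparison of the norms of adjacent monomials. We work in a vertex chart and write $d(x)=\dist(x,\Gamma)$.

\begin{lem}\label{ADJ}
Let $\delta>0$. For all large $k$ and all $\alpha\in kP\cap\Z^m$ with $\alpha_l\ge1$ and $d(\alpha/k)\ge3\delta$, the point $\beta=\alpha-e_l$ lies in $kP$, and
\[
\alpha_l\|s_\beta\|^2\le C_\delta\,k\,\|s_\alpha\|^2 .
\]
\end{lem}

\begin{proof}
For $k>1/\delta$, the segment from $\alpha/k$ to $\beta/k$ stays in the orthant and misses $\Gamma$. So $\beta/k\in P$ and $d(\beta/k)\ge2\delta$.

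The set $\{d\circ\mu_0\ge\delta\}$ is a compact subset of $\C^m$. Choose an invariant cutoff $\chi\in C_c^\infty(\C^m;[0,1])$ equal to $1$ on it. Outside this set, $\pcal_k(\beta,\cdot)\le Ck^{2m}e^{-c\delta^2k}$ by Lemmas \ref{RATELEM}(c) and \ref{WEIGHTLEM}. Since $\int_M\pcal_k(\beta,\cdot)\,dV=1$, we get for large $k$
\[
\|s_\beta\|^2\le2\int_{\C^m}|z^\beta|^2e^{-k\phi}\chi g ,
\]
where $g>0$ is the density of $dV$ and the integral is taken against Lebesgue measure. Now $\partial_{z_l}(z_l|z^\beta|^2)=\alpha_l|z^\beta|^2$. Integrating by parts and applying \eqref{EVEN} to $\phi$ and $\chi g$, we obtain
\begin{align*}
\alpha_l\int|z^\beta|^2e^{-k\phi}\chi g
&=\int|z^\beta|^2e^{-k\phi}\big(k\chi g\,z_l\partial_{z_l}\phi-z_l\partial_{z_l}(\chi g)\big)\\
&\le C_\delta\,k\int|z_l|^2|z^\beta|^2e^{-k\phi}g=C_\delta\,k\,\|s_\alpha\|^2. \qedhere
\end{align*}
\end{proof}

\begin{lem}\label{NORMAL}
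On any bounded polydisc, $\int x_l\,d\sigma_k^{t,z}\le C|z_l|^2$ for all large $k$.
\end{lem}

\begin{proof}
In the variables $y_i=|z_i|^2$, the function $e^{k(\psi_k+\phi)}$ is the polynomial
\[
Z(y)=\sum_\alpha c_\alpha y^\alpha,\qquad c_\alpha=e^{t\eta_\alpha}/\|s_\alpha\|^2,
\]
and $\int x_l\,d\sigma_k=y_l\,\partial_{y_l}Z/(kZ)$. We must show that $\partial_{y_l}Z\le CkZ$ on a given cube $[0,r]^m$.

For $y\in[0,r+1]^m$, $t\le T$ and $\lambda\in\Lambda$, the points $e^{-t\nu/2}z$ stay in a compact subset of $\C^m$. By Lemma \ref{ACTIVE}, there is $\delta>0$ such that $d(\mu_t(z))\ge4\delta$ for all these $t$ and $z$. Write $Z=Z_1+Z_2$, where $Z_1$ collects the terms with $d(\alpha/k)\ge3\delta$.

By \eqref{WEIGHTS}, $|\eta_\alpha-\eta_{\alpha-e_l}|\le C$. So Lemma \ref{ADJ} gives $\alpha_lc_\alpha\le Ck\,c_{\alpha-e_l}$ for the terms of $Z_1$ with $\alpha_l\ge1$. Summing, we get $\partial_{y_l}Z_1\le CkZ$.

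By \eqref{GAUSS}, $Z_2\le k^Ce^{-c\delta^2k}Z$ on $[0,r+1]^m$. Since $Z_2$ is non-negative and convex in $y_l$, for $y\in[0,r]^m$ we have
\[
\partial_{y_l}Z_2(y)\le kZ_2(y+e_l/k)\le k^{C+1}e^{-c\delta^2k}Z(y+e_l/k).
\]
Finally, $Z(y+e_l/k)\le e^{o(k)}Z(y)$ uniformly, because $\frac1k\log Z$ converges uniformly to the uniformly continuous function $\Phi$. Hence $\partial_{y_l}Z_2\le Z$ for large $k$.
\end{proof}

\subsection{End of the proof of Theorem \ref{MAIN}}

On a bounded polydisc we also have $0\le(\mu_t)_l\le C|z_l|^2$, by \eqref{EVEN} and $\mu_t(z)=\mu_0(e^{-t\nu/2}z)$. Combining this with \eqref{DPSI}, \eqref{DPSIK}, \eqref{TANG} and Lemma \ref{NORMAL}, we obtain for large $k$
\[
|z_l\partial_{z_l}(\psi_k-\psi)|\le C\min\{\epsilon_k,|z_l|^2\}\le C\epsilon_k^{1/2}|z_l| .
\]
Thus $|\partial_{z_l}(\psi_k-\psi)|\le C\epsilon_k^{1/2}$ where $z_l\ne0$, and by continuity on the whole polydisc. Finitely many polydiscs cover $M$, and the finitely many remaining values of $k$ are absorbed in the constant. Together with \eqref{TANG} and Proposition \ref{UNIF}, this proves (1). \qed

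\end{document}
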